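\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Hd}{(H^{1})'}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Non-Uniqueness of Finite-Energy Solutions\\ for a Chemotaxis Model with Local Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Keller--Segel system with local sensing in the finite-energy class where Burger, Lauren\c cot and Trescases constructed global solutions. We show that, in dimension $d\ge3$ and for a slowly diffusing chemoattractant, these solutions are not unique. Each member of a dense set of initial data gives rise to a continuum of solutions, all of which obey the entropy inequality and are limits of classical solutions. One of them is smooth for positive times. Another one remains singular forever and ends up immobilizing the whole population.

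In dimensions one and two, by contrast, every finite-energy solution is unique and smooth for positive times. This persists in higher dimensions under a Kato condition on the initial density and a mild condition on the initial signal. In dimension three, $3/2$ is thus the critical Lebesgue exponent for uniqueness. For the parabolic-elliptic system, uniqueness holds in the finite-energy class in every dimension.
\end{abstract}

\section{Introduction}

This paper is concerned with the well-posedness of the chemotaxis system
\begin{subequations}\label{sys}
\begin{align}
\pa_t u&=\Delta(e^{-v}u) &&\text{in }(0,\infty)\times\Omega,\label{sys1}\\
\pa_t v&=\eps\Delta v-\beta v+u &&\text{in }(0,\infty)\times\Omega,\label{sys2}\\
\pa_\nu(e^{-v}u)&=\pa_\nu v=0 &&\text{on }(0,\infty)\times\pa\Omega,\\
(u,v)(0)&=(u_0,v_0) &&\text{in }\Omega,
\end{align}
\end{subequations}
where $\Omega\subset\R^d$ is a smooth bounded domain and $\eps,\beta>0$. The cells, of density $u$, secrete a signal of concentration $v$ and slow down where it is large. They measure the signal only at their own position, whence the name local sensing \cite{KS,Fu}. The system has the same entropy as the minimal Keller--Segel model,
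\[
\mathcal E(u,v)=\int_\Omega\Big(\frac\eps2|\nabla v|^2+\frac\beta2v^2-uv+u\log u-u+1\Big)dx .
\]

Burger, Lauren\c cot and Trescases \cite{BLT} combined this entropy with a duality estimate and obtained a global weak solution for every $d$ and every pair of \emph{finite-energy data}, by which we mean
\begin{equation}\label{data}
u_0,v_0\ge0,\qquad u_0\in L^1(\Omega)\cap\Hd(\Omega),\qquad u_0\log u_0\in L^1(\Omega),\qquad v_0\in H^1(\Omega).
\end{equation}
They proved uniqueness only among solutions with $u\in L^\infty(0,T;L^q(\Omega))$, where $q>2$ if $d\le2$ and $q=d$ if $d\ge3$. This leaves open whether the model determines the evolution in the class where it can be solved. Since smooth solutions never blow up in finite time, one might expect that it does. We show that the answer is positive for $d\le2$ and negative for $d\ge3$.

The failure of uniqueness comes from a competition between two speeds. Take $d=3$, $u_0=\kappa|x|^{-2}$ and $v_0=0$, with $\kappa$ small and $\eps$ much smaller. The cells can leave the origin before they have produced much signal, and this gives a smooth solution. Suppose however that a tiny ball around the origin already contains enough signal to stop them. It then captures cells coming from outside, their signal stops the cells in a larger ball, and so on. This trap grows at least like $\sqrt{\eps t}$, however small it was at first. It therefore survives when its initial size is sent to zero, although it leaves no trace in the initial data.

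\subsection{Main results}

\paragraph{Notations.} As in \cite{BLT}, we normalize $|\Omega|=1$. We write $\overline f$ for the mean of $f$, $m=\overline{u_0}$ for the mass, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The operator $\Delta:H^1\to\Hd$ is the Neumann Laplacian and $e^{t\Delta}$ is its semigroup. For $\overline f=0$ we set $\|f\|_{-1}=\|\nabla(-\Delta)^{-1}f\|_2$.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{sys} is a pair of nonnegative functions such that, for all $T>0$,
\[
u\in L^\infty(0,T;L^1\cap\Hd),\quad v\in L^\infty(0,T;H^1)\cap H^1(0,T;\Hd),\quad e^{-v}u\in L^2((0,T)\times\Omega),
\]
Equation \eqref{sys2} holds in $\Hd$ with $v(0)=v_0$, and
\begin{equation}\label{P}
u(t)=u_0+\Delta P(t),\qquad\text{where}\quad P(t):=\int_0^te^{-v}u\,ds .
\end{equation}
It is an \emph{entropy solution} if in addition, for all $t>0$,
\begin{equation}\label{entropy}
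\mathcal E(u(t),v(t))+\int_0^t\!\!\int_\Omega\Big(4\big|\nabla\sqrt{e^{-v}u}\big|^2+|\pa_tv|^2\Big)dx\,ds\le\mathcal E(u_0,v_0).
\end{equation}
\end{definition}

The first notion is that of \cite{BLT}, integrated in time. Entropy solutions are weak-strong solutions in the terminology of that paper.

When $d\ge3$, we fix a compact smooth submanifold $\Sigma\subset\Omega$ of dimension $d-3$ without boundary (a point if $d=3$) and put $\delta(x)=\operatorname{dist}(x,\Sigma)$. By Hardy's inequality $\delta^{-2}\in\Hd$, and $\delta^{-2}\in L^q$ for all $q<3/2$.

\begin{thm}[Non-uniqueness]\label{thm:main}
Let $d\ge3$. There is $\eps_*>0$, depending only on $\Omega$ and $\Sigma$, with the following property. Let $0<\eps<\eps_*$, $\beta>0$ and $\kappa=\eps^{1/4}$, and let $u_0,v_0\ge0$ satisfy
\begin{equation}\label{singdata}
u_0-\kappa\delta^{-2}\in L^\infty(\Omega),\qquad v_0\in W^{1,\infty}(\Omega),\qquad v_0=0\ \text{ on }\Sigma .
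\end{equation}
Then \eqref{sys} has a continuum of entropy solutions. Each is a limit of classical solutions whose initial data converge to $(u_0,v_0)$ in $(L^1\cap\Hd)\times H^1$. Among them there are:
\begin{itemize}
\item[(a)] a solution $(u_a,v_a)$ which is classical for $t>0$;
\item[(b)] a solution $(u_b,v_b)$ such that $v_b(t)\notin L^\infty(\Omega)$ for every $t>0$ and, as $T\to\infty$,
\begin{equation}\label{collapse}
\int_0^T\!\!\int_\Omega e^{-v_b}u_b\,dx\,dt=O(\sqrt T),\qquad \frac1T\int_0^T\!\!\int_\Omega\min\{u_b,1\}\,dx\,dt\to0 .
\end{equation}
\end{itemize}
\end{thm}

Thus neither the entropy inequality nor approximation by smooth solutions singles out a solution. Property \eqref{collapse} says that, on time average, the mean motility tends to zero and the entire mass gathers on sets of vanishing measure. The smooth solution may have the opposite fate.

\begin{prop}[Opposite long-time behaviours]\label{prop:fate}
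Let $u_0=\kappa\delta^{-2}$ and $v_0=0$. If $\eps$ is small enough, depending on $\Omega$, $\Sigma$ and $\beta$, then $(u_a,v_a)$ converges exponentially fast to $(m,m/\beta)$ in $\Hd\times L^2$.
\end{prop}

\begin{cor}[Density]\label{cor:dense}
For $d\ge3$ and $\eps<\eps_*$, the data having a continuum of entropy solutions are dense among finite-energy data for the topology of $(L^1\cap\Hd)\times H^1$.
\end{cor}

We turn to positive results. They hold for all $\eps,\beta>0$ and make no assumption on the solutions beyond Definition~\ref{def}.

\begin{thm}[Uniqueness and regularity]\label{thm:uniq}
Let $d\ge1$. Assume \eqref{data}, $v_0\in W^{1,d}(\Omega)\cup C(\overline\Omega)$, and the Kato condition
\begin{equation}\label{kato}
\lim_{t\to0}\Big\|\int_0^te^{s\Delta}u_0\,ds\Big\|_\infty=0 .
\end{equation}
Then \eqref{sys} has exactly one weak solution, and it is classical for $t>0$. Condition \eqref{kato} holds if $u_0\in L^q(\Omega)$ for some $q>d/2$. If $d\le2$, the conclusion holds for all finite-energy data.
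\end{thm}

\begin{rem}[Sharpness]
The densities in \eqref{singdata} miss \eqref{kato} only by a logarithm, since $\|e^{s\Delta}u_0\|_\infty=O(1/s)$. For $d=3$ they lie in $L^q$ for all $q<3/2$, so the exponent $d/2$ in Theorem~\ref{thm:uniq} cannot be lowered. We do not prove that this exponent is optimal for $d\ge4$.
\end{rem}

Finally, the phenomenon disappears if the signal reacts instantaneously. Weak solutions of the parabolic-elliptic problem are defined as above, with \eqref{sys2} replaced by $0=\eps\Delta v-\beta v+u$ and with no condition on $\pa_tv$ or $v(0)$.

\begin{thm}[The parabolic-elliptic problem]\label{thm:ell}
For all $d\ge1$, $\eps,\beta>0$ and nonnegative $u_0\in L^1\cap\Hd$, the parabolic-elliptic problem has at most one weak solution.
\end{thm}

\subsection{Literature on System \eqref{sys}}

Weak solutions for various motilities are constructed in \cite{TW,BLT,LJ,DLTW}. For regular data, classical solutions are global in dimension two \cite{FJ} and in higher dimensions \cite{FS,JLZ,XJ}; see \cite{JL} for the parabolic-elliptic case. They can become unbounded in infinite time \cite{JW,FJ,FS}, and concentration of mass is studied in \cite{Soga}. To our knowledge, neither uniqueness nor non-uniqueness was known in the class \eqref{data} for $d\ge2$.

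Singular data at the critical scaling are a known source of non-uniqueness for semilinear heat equations \cite{HW,NS}. For the Navier--Stokes equations, the programme of Jia and \v Sver\'ak \cite{JS}, carried out with a force in \cite{ABC}, relies on a linearly unstable self-similar solution. Our argument involves neither self-similar profiles nor spectral information, and it works in any domain. It is based on the maximum principle for $P$. Integrating the equation in time is a classical device of duality methods \cite{Pierre}, and here it is closely related to the comparison method of Fujie and Jiang \cite{FJ}.

\subsection{Organization of the paper}

Section~\ref{sec:structure} collects the estimates used throughout. Theorem~\ref{thm:main} and its two complements are proved in Section~\ref{sec:nonuniq}. Theorems~\ref{thm:uniq} and~\ref{thm:ell} are proved in Section~\ref{sec:uniq}, which does not depend on Section~\ref{sec:nonuniq}. Section~\ref{sec:concl} lists some open questions.

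\section{Structure of the model and \emph{a priori} estimates}\label{sec:structure}

\subsection{Comparison with the heat flow}

The Neumann heat kernel $G_t$ satisfies (see \cite{Davies,CK})
\begin{equation}\label{gauss}
C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le G_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},\qquad 0<t\le1,
\end{equation}
and $C^{-1}\le G_t\le C$ for $t\ge1$. Hence there are $b\ge2$ and $C_\eps$, depending on $\Omega$ and $\eps$, such that $G_{\eps t}\le C_\eps G_{bt}$ for $t\le1$. We introduce
\[
U(t)=\int_0^te^{s\Delta}u_0\,ds,\qquad H_a[f](t)=\int_0^te^{a(t-s)\Delta}f(s)\,ds,\qquad h(t)=e^{-\beta t}e^{\eps t\Delta}v_0,\qquad w=v-h.
\]
Note that $\Delta U(t)=e^{t\Delta}u_0-u_0$.

\begin{lemma}\label{lem:P}
Every weak solution satisfies, for all $a>0$,
\begin{equation}\label{duh}
P(t)=U(at)+H_a[(e^{-v}-a)u](t).
\end{equation}
Moreover,
\begin{align}
&0\le P(t)\le U(t), &&t\ge0,\label{PU}\\
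&0\le w(t)\le H_\eps[u](t)\le C_\eps U(bt), &&0\le t\le1,\label{wU}\\
&\eps e^{\beta\tau}v(t)\ge U(\eps\tau)+e^{\eps\tau\Delta}P(t-\tau)-P(t), &&0<\tau\le t.\label{vlow}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{P}, $\pa_tP-a\Delta P=(e^{-v}-a)u+au_0$, and \eqref{duh} is Duhamel's formula. Since $e^{-v}\le1$, the choice $a=1$ gives \eqref{PU}. The choice $a=b$ gives $H_b[u](t)\le U(bt)$, whence \eqref{wU}. Duhamel's formula on $(t-\tau,t)$ with $a=\eps$ shows that the right-hand side of \eqref{vlow} is at most $\eps\int_{t-\tau}^te^{\eps(t-s)\Delta}u(s)\,ds$. By \eqref{sys2}, this is at most $\eps e^{\beta\tau}v(t)$.
\end{proof}

We shall often use that, for fixed $s>0$, the function $Q=P-U(s)$ solves
\begin{equation}\label{Q}
\pa_tQ=e^{-v}u,\qquad \Delta Q+e^{s\Delta}u_0=u\ge0 .
\end{equation}

\subsection{Classical solutions and their limits}

For nonnegative $u_0,v_0\in W^{1,\infty}(\Omega)$, System \eqref{sys} has a global classical solution, continuous up to $t=0$. See \cite{FS} for $d\ge3$ and $\eps=\beta=1$, and \cite{JLZ,XJ} for any dimension and any relaxation time, which covers all $\eps,\beta>0$ after rescaling. Such solutions satisfy \eqref{entropy} with equality.

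\begin{lemma}\label{lem:comp}
Let $(u_n,v_n)$ be classical solutions whose initial data converge to $(u_0,v_0)$ in $(L^q\cap\Hd)\times H^1$ for some $q>1$. Along a subsequence, for all $T>0$,
\[
v_n\to v\ \text{ in }C([0,T];L^2),\qquad e^{-v_n}u_n\rightharpoonup e^{-v}u\ \text{ in }L^2((0,T)\times\Omega),\qquad u_n(T)\to u(T)\ \text{ in }\Hd,
\]
and $(u,v)$ is an entropy solution with initial data $(u_0,v_0)$.
\end{lemma}

\begin{proof}
The entropy and duality estimates of \cite[Section~2]{BLT} bound $u_n$ in $L^\infty(0,T;\Hd)$, $u_n\log u_n$ in $L^\infty(0,T;L^1)$, $v_n$ in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, and $e^{-v_n}u_n$ in $L^2$. Thus, along a subsequence, $v_n\to v$ in $C([0,T];L^2)$ and $u_n\rightharpoonup u$ in $L^1((0,T)\times\Omega)$. This identifies the limit of $e^{-v_n}u_n$ and shows that $(u,v)$ is a weak solution. At each fixed time, $P_n\rightharpoonup P$ in $H^1$ and $u_n\rightharpoonup u$ in $L^1$.

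Since $(u_n)$ is equi-integrable and $P_n\to P$ in measure, we have $\liminf\int P_nu_n\ge\int Pu$. Consequently
\[
\limsup\|\nabla P_n\|_2^2=\limsup\int_\Omega P_n\big(u_n(0)-u_n\big)\le\int_\Omega P(u_0-u)=\|\nabla P\|_2^2 .
\]
Here we used that the duality product of a nonnegative element of $L^1\cap\Hd$ with a nonnegative element of $H^1$ is the integral of their product, as one sees by truncation. Hence $u_n\to u$ strongly in $\Hd$ and $\int u_nv_n\to\int uv$. The other terms on the left of \eqref{entropy} are convex in $u$, $v$ or $e^{-v}u$, hence weakly lower semicontinuous, and the initial entropies converge.
\end{proof}

\subsection{A local parabolic estimate}

Given $x_0\in\overline\Omega$ and $t_0,a_0>0$ with $\rho:=\sqrt{a_0t_0}\le1$, let
\[
D_\theta=\big(t_0-\theta t_0/2,\,t_0\big)\times\big(B_{\theta\rho}(x_0)\cap\Omega\big).
\]
We write $\langle f\rangle_D$ for the $L^{d+3}$-norm of $f$ with respect to the normalized Lebesgue measure of $D$, and $[f]_D$ for the H\"older seminorm of exponent $1/2$ in the variables $(t/t_0,x/\rho)$.

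\begin{lemma}\label{lem:loc}
There are $\eta_0\in(0,1/2)$ and $C$, depending only on $\Omega$, such that the following holds. Let $Q$ be bounded, locally of class $W^{2,1}_2$, and solve $\pa_tQ=a\Delta Q+F$ in $D_1$ with $\pa_\nu Q=0$ on $\pa\Omega$. If $a$ is measurable and $|a/a_0-1|\le\eta_0$, then
\[
t_0\langle\pa_tQ\rangle_{D_{1/2}}+\rho\sup_{D_{1/2}}|\nabla Q|+[Q]_{D_{1/2}}\le C\Big(\sup_{D_1}|Q|+t_0\langle F\rangle_{D_1}\Big).
\]
\end{lemma}

After rescaling, this is the local $W^{2,1}_{d+3}$-estimate for the heat equation followed by Sobolev's embedding \cite[Chapter~IV]{LSU}, \cite[Chapter~VII]{Lieb}. The term $(a-a_0)\Delta Q$ is a small perturbation in $L^r$ for all $r\in[2,d+3]$, so one passes from $r=2$ to $r=d+3$ in finitely many localization steps.

\section{Non-uniqueness}\label{sec:nonuniq}

In this section $d\ge3$, the data satisfy \eqref{singdata}, and $\Sigma_r=\{x\in\Omega:\delta(x)\le r\}$. The constants $c,C,c_0$ depend only on $\Omega$ and $\Sigma$, and so does the smallness required of $\eps$. The constant $C_1$ and the small time $T_0$ may also depend on $\eps$, $\beta$ and the data. None of them depends on the parameters $\sigma$, $\lambda$, $s$ below. We set
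\[
M=4\log(1/\eps).
\]
Our choice of $\kappa$ guarantees that
\begin{equation}\label{range}
\kappa M\to0\qquad\text{and}\qquad \frac{\kappa}{M\sqrt\eps}\to\infty\qquad\text{as }\eps\to0 .
\end{equation}
The first property allows the cells to escape, and the second allows the trap to grow.

\subsection{The approximate solutions}

We have $\int_{B_R(y)\cap\Omega}\delta^{-2}\le CR^{d-2}$ for all $y$ and $R$. Together with \eqref{gauss} and \eqref{singdata}, this shows that for $T_0$ small and $0<s\le2T_0$,
\[
e^{s\Delta}u_0\le C\kappa/s\quad\text{in }\Omega,\qquad e^{s\Delta}u_0\ge c\kappa/s\quad\text{in }\Sigma_{\sqrt s}.
\]
We also require that $T_0\le\min\{1,1/\beta\}$ and that $\operatorname{dist}(\Sigma,\pa\Omega)>\sqrt{T_0}$.

For $0<\sigma\le\eps T_0/4$, let $\phi_\sigma=\min\{1,(2-\delta/(4\sqrt\sigma))_+\}$. This function equals $1$ on $\Sigma_{4\sqrt\sigma}$, and $\|\phi_\sigma\|_{H^1}^2\le C\sqrt\sigma$ because $\Sigma$ has codimension three. By \eqref{gauss} there is $c_1>0$, depending only on $\Omega$, such that
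\begin{equation}\label{seed}
e^{s\Delta}\phi_\sigma\ge c_1\quad\text{in }\Sigma_{\sqrt s}\quad\text{for }0\le s\le4\sigma .
\end{equation}
For $\lambda\in[0,1]$, let $(u,v)=(u^{\sigma,\lambda},v^{\sigma,\lambda})$ be the classical solution with initial data
\begin{equation}\label{approx}
\big(e^{\sigma\Delta}u_0,\ v_0+3\lambda c_1^{-1}M\phi_\sigma\big).
\end{equation}
As $\sigma\to0$, these data converge to $(u_0,v_0)$ in $(L^{5/4}\cap\Hd)\times H^1$, uniformly in $\lambda$.

Until Section~\ref{sec:limit}, the functions $P$, $U$, $h$, $w$ are those of this approximate solution. In particular $\pa_tU(t)=e^{(t+\sigma)\Delta}u_0$, so that
\begin{align}
\pa_tU(t)&\le C\kappa/\min\{t,T_0\} &&\text{in }\Omega,\quad t>0,\label{Uup}\\
U(t)-U(s)&\ge c_0\kappa\log(t/s) &&\text{in }\Sigma_{\sqrt s},\quad\sigma\le s\le t\le T_0.\label{Udown}
\end{align}

\subsection{Dispersal}

\begin{lemma}\label{lem:disp}
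Let $\lambda=0$. If $T_0$ is small enough, then $w\le\eta_0/4$ in $[0,T_0]\times\Omega$, and $v\le2$ in $[0,T_0]\times\Sigma_{\sqrt{T_0}}$.
\end{lemma}

\begin{proof}
Choose $r>0$ such that $v_0\le1/2$ in $\Sigma_{2r}$. Then choose $T_0\le r^2$ such that $h\le1$ in $[0,T_0]\times\Sigma_{2r}$.

The function $u_0$ is integrable, and it is bounded away from $\Sigma$. Since $\sigma\le T_0$, it follows that $U(bT_0)$ tends to zero uniformly in $\Omega\setminus\Sigma_r$ as $T_0\to0$. By \eqref{wU} we may thus assume $w\le\eta_0/4$ in $[0,T_0]\times(\Omega\setminus\Sigma_r)$.

As long as $w\le1$ in $\Omega$, we have $e^{-v}\ge e^{-2}\ge2\eps$ in $\Sigma_{2r}$, and therefore
\[
\frac{u}{2e^2}\le(e^{-v}-\eps)u+u\mathbf 1_{\Omega\setminus\Sigma_{2r}} .
\]
Applying $H_\eps$ and using \eqref{duh} with $a=\eps$, \eqref{PU} and \eqref{Uup}, we find
\[
\frac{w(t)}{2e^2}\le U(t)-U(\eps t)+H_\eps[u\mathbf 1_{\Omega\setminus\Sigma_{2r}}](t)\le C\kappa M+H_\eps[u\mathbf 1_{\Omega\setminus\Sigma_{2r}}](t).
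\]
By conservation of mass and \eqref{gauss}, the last term tends to zero uniformly in $\Sigma_r$ as $t\to0$. In view of \eqref{range}, we get $w\le\eta_0/4$ in $\Sigma_r$ if $T_0$ is small. A continuity argument completes the proof.
\end{proof}

\subsection{A self-sustained trap}

The construction rests on two comparison lemmas. The first says that $P$ hardly grows where $v$ is large.

\begin{lemma}\label{lem:freeze}
Let $0<s\le T_0$, $Q=P-U(s)$ and $q\ge0$. Let $\rho$, $\Lambda$, $\mu$ be Lipschitz functions on $[t_1,t_2]$, with $\rho$ nonincreasing, $0<\rho\le\sqrt s$, $\Lambda$ nondecreasing and $\Lambda\ge\kappa$. Assume that $\overline B_{\rho(t_1)}(y)\subset\Omega$, that $Q(t_1)\le q$ on this ball, and that
\[
Q(t)\le\Lambda(t),\qquad v(t)\ge\mu(t)\qquad\text{on }\overline B_{\rho(t)}(y),\quad t_1\le t\le t_2 .
\]
Then
\[
Q(t_2,y)\le q+C\int_{t_1}^{t_2}e^{-\mu}\Lambda\rho^{-2}\,dt .
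\]
\end{lemma}

\begin{proof}
By \eqref{Q} and \eqref{Uup}, $\pa_tQ\le e^{-\mu}(\Delta Q+C\kappa/s)$ in the region $|x-y|\le\rho(t)$. Since $\Lambda\rho^{-2}$ is nondecreasing and at least $\kappa/s$, the function
\[
q+\Lambda(t)\rho(t)^{-2}|x-y|^2+C\int_{t_1}^te^{-\mu}\Lambda\rho^{-2}
\]
is a supersolution if $C$ is large. It dominates $Q$ on the parabolic boundary.
\end{proof}

The second lemma describes how the signal spreads out from a thin tube. This is where the codimension matters.

\begin{lemma}\label{lem:spread}
Let $t\le T_0$ and $r\le\sqrt{\eps t}$. If $v\ge L>0$ in $[t/2,t]\times\Sigma_r$, then $v(t)\ge cLr/\sqrt{\eps t}$ in $\Sigma_{\sqrt{\eps t}}$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the surface measure of $\Sigma$ (a Dirac mass if $d=3$). By \eqref{gauss}, for $s\le1$,
\[
e^{s\Delta}\mathcal H\le Cs^{-3/2}e^{-\delta^2/(Cs)}\quad\text{in }\Omega,\qquad e^{s\Delta}\mathcal H\ge cs^{-3/2}\quad\text{in }\Sigma_{2\sqrt s}.
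\]
Hence, for $\tau\le1$, the function $\psi(\tau)=\int_0^\tau e^{s\Delta}\mathcal H\,ds$ satisfies $\psi\le C/\delta$ in $\Omega$ and $\psi(\tau)\ge c/\sqrt\tau$ in $\Sigma_{\sqrt{2\tau}}$. Away from $\Sigma$, it solves the heat equation with Neumann condition and vanishes at $\tau=0$.

Since $e^{\beta t'}v(t')$ is a nonnegative supersolution for $\pa_{t'}-\eps\Delta$, comparison in $(t/2,t]\times(\Omega\setminus\Sigma_r)$ gives $e^{\beta t'}v(t')\ge cLr\,\psi(\eps(t'-t/2))$ there. It remains to take $t'=t$ and to recall that $\beta t\le1$.
\end{proof}

\begin{prop}\label{prop:trap}
Let $\lambda=1$. Then
\begin{equation}\label{cone}
v(t)>M\quad\text{in }\Sigma_{\sqrt{\eps t}}\quad\text{for all }t\in[0,T_0].
\end{equation}
Moreover, for $\sigma\le s\le\eps T_0/4$ and $r=\sqrt{\eps s}/2$,
\begin{equation}\label{frozen}
P(t)\le U(s)+c_0\kappa/8\quad\text{in }\Sigma_r\quad\text{for all }t\in[s,4s/\eps].
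\end{equation}
\end{prop}

\begin{proof}
We first show that \eqref{frozen} holds for a given $s$ as soon as $v(t)\ge M$ in $\Sigma_{\sqrt{\eps t}}$ for all $t\le4s/\eps$. In that case $v\ge M$ in $[s,4s/\eps]\times\Sigma_{2r}$. By \eqref{PU} and \eqref{Uup}, the function $Q=P-U(s)$ satisfies $Q(s)\le0$, and $Q\le C\kappa M$ up to time $4s/\eps$. Lemma~\ref{lem:freeze}, applied with $\rho=r$ around each point of $\Sigma_r$, yields
\[
Q\le C\kappa M\,e^{-M}\,\frac{4s/\eps}{r^2}\le C\kappa M\eps^2\le c_0\kappa/8\qquad\text{in }[s,4s/\eps]\times\Sigma_r .
\]

It remains to prove \eqref{cone}. For $t\le4\sigma/\eps$ it follows from \eqref{seed}, since $v\ge h\ge3M/e$ in $\Sigma_{\sqrt{\eps t}}$. Assume that it fails for the first time at some $t_*\in(4\sigma/\eps,T_0]$, and let $s=\eps t_*/4$. Then \eqref{frozen} holds for this $s$, with $r=\eps\sqrt{t_*}/4$.

For $t\in[t_*/2,t_*]$ we have $\eps t\ge2s$. Thus \eqref{vlow} with $\tau=t$, \eqref{Udown} and \eqref{frozen} give
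\[
e\,\eps\,v(t)\ge U(\eps t)-P(t)\ge c_0\kappa\Big(\log2-\frac18\Big)\ge\frac{c_0\kappa}2\qquad\text{in }\Sigma_r .
\]
Lemma~\ref{lem:spread} and \eqref{range} now imply
\[
v(t_*)\ge c\,\frac\kappa\eps\,\frac{r}{\sqrt{\eps t_*}}=\frac{c\kappa}{4\sqrt\eps}>M\qquad\text{in }\Sigma_{\sqrt{\eps t_*}},
\]
which contradicts the choice of $t_*$.
\end{proof}

\subsection{Persistence of the trap}

The inner part of the trap stays frozen much longer than \eqref{frozen} indicates, because $v$ keeps increasing there.

\begin{prop}\label{prop:persist}
Let $\lambda=1$ and $x_0\in\Sigma$. There is $s_1>0$, independent of $\sigma$, such that the following holds for $\sigma\le s\le s_1$. With $R=\sqrt{\eps s}/4$ and $\ell(t)=\log(\eps\min\{t,T_0\}/s)$,
\begin{equation}\label{hot}
v(t)\ge c\,\frac\kappa\eps\,\ell(t)\quad\text{in }B_R(x_0)\quad\text{for }4s/\eps\le t\le s^{-d},
\end{equation}
and
\begin{equation}\label{slow}
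\overline P(s^{-d}-T_0)\le C_1s^{-d/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $t_1=4s/\eps\le T_0$ and $Q=P-U(s)$. Note that $\ell\ge1$ on $[t_1,\infty)$. By \eqref{PU} and \eqref{Uup},
\[
Q(t)\le\Lambda(t):=C\kappa\Big(\log\frac ts+\frac{(t-T_0)_+}{T_0}\Big)\qquad\text{in }\Omega,\quad t\ge t_1,
\]
and we may assume $\Lambda\ge\kappa$. By \eqref{frozen}, $Q(t_1)\le c_0\kappa/8$ on $\overline B_{2R}(x_0)$. Suppose that, for some $t_2\le s^{-d}$,
\begin{equation}\label{boot}
Q\le c_0\kappa/4\qquad\text{in }[t_1,t_2]\times\overline B_R(x_0).
\end{equation}
We shall show that the inequality is then strict, so that \eqref{boot} holds with $t_2=s^{-d}$.

By \eqref{Q} and \eqref{Uup}, $\Delta Q\ge-C\kappa/R^2$. In the annulus $R\le|x-x_0|\le2R$, the function $1-(R/|x-x_0|)^d$ has Laplacian at most $-c/R^2$. The elliptic maximum principle therefore gives
\[
Q(t,x)\le\frac{c_0\kappa}4+C\Lambda(t)\Big(1-\frac{R^d}{|x-x_0|^d}\Big)
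\]
in this annulus. Consequently $Q(t)\le c_0\kappa/2$ on $\overline B_{R+\rho(t)}(x_0)$, where $\rho(t)=cR\kappa/\Lambda(t)\le R$. On this ball, \eqref{vlow} with $\tau=\min\{t,T_0\}$ and \eqref{Udown} yield
\begin{equation}\label{hot2}
e\,\eps\,v(t)\ge c_0\kappa\,\ell(t)-Q(t)+e^{\eps\tau\Delta}P(t-\tau)\ge\frac{c_0\kappa}2\,\ell(t)+e^{\eps\tau\Delta}P(t-\tau).
\end{equation}
We apply Lemma~\ref{lem:freeze} around each $y\in\overline B_R(x_0)$, with $\mu=k\ell$ and $k=c_0\kappa/(2e\eps)$. This gives
\[
Q\le\frac{c_0\kappa}8+\frac{C}{\kappa^2R^2}\int_{t_1}^{s^{-d}}e^{-k\ell}\Lambda^3\,dt\qquad\text{in }[t_1,t_2]\times\overline B_R(x_0).
\]
On $[t_1,T_0]$ we change variables by $t=se^\ell/\eps$. This interval contributes at most
\[
C\kappa\eps^{-2}\int_1^\infty e^{-(k-1)\ell}(\ell+M)^3\,d\ell\le C\kappa\eps^{-2}M^3e^{-k},
\]
which is less than $c_0\kappa/16$ because $k\ge c\eps^{-3/4}$. The interval $[T_0,s^{-d}]$ contributes at most $C_1s^{k-4d-1}$. As $k>4d+1$, this is less than $c_0\kappa/16$ if $s_1$ is small. Hence \eqref{boot} is strict, as claimed.

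Now \eqref{hot2} holds up to time $s^{-d}$, and this proves \eqref{hot}. At $t=s^{-d}$ it also gives
\[
\overline P(s^{-d}-T_0)\le C_1v(s^{-d})\qquad\text{in }B_R(x_0),
\]
since $G_{\eps T_0}$ is bounded from below. We integrate over $B_R(x_0)$ and use $\overline v(t)\le\max\{\overline v(0),m/\beta\}\le C_1$ to obtain \eqref{slow}.
\end{proof}

\subsection{Passage to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J(v)$ be the average of $v(T_0)$ over $\Sigma_{\sqrt{\eps T_0}}$. By Lemma~\ref{lem:disp} and Proposition~\ref{prop:trap},
\[
J(v^{\sigma,0})\le2<M<J(v^{\sigma,1}).
\]
For fixed $\sigma$, the map $\lambda\mapsto J(v^{\sigma,\lambda})$ is continuous. Indeed, by Lemma~\ref{lem:comp}, every limit point as $\lambda\to\lambda_0$ is a weak solution with the regular data \eqref{approx} for $\lambda_0$, and this solution is unique by Theorem~\ref{thm:uniq}. For each $j\in[2,M]$ there is thus $\lambda_\sigma$ with $J(v^{\sigma,\lambda_\sigma})=j$. Letting $\sigma\to0$ along a subsequence, Lemma~\ref{lem:comp} provides an entropy solution with initial data $(u_0,v_0)$ and $J(v)=j$. This gives a continuum of solutions.

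\emph{The solution (a).} Let $(u_a,v_a)$ be a limit with $\lambda=0$. From now on $P$, $U$, $h$, $w$ refer to it. Lemma~\ref{lem:disp} gives $w\le\eta_0/4$ up to time $T_0$, so that $e^{-v_a}\ge a_*>0$ there. By \eqref{duh} with $a=a_*$ and by \eqref{PU}, we have $U(a_*t)\le P(t)\le U(t)$.

For small $t_0>0$, the function $Q=P-U(t_0)$ is therefore bounded on $(t_0/2,t_0)\times\Omega$. It is of class $W^{2,1}_2$ there, since $u_a\in L^2$. As $h(t)\to v_0$ uniformly, Lemma~\ref{lem:loc} applies to \eqref{Q} around each $x_0$, with $a=e^{-v_a}$ and $a_0=e^{-v_0(x_0)}$. We deduce that $u_a\in L^{d+3}((3t_0/4,t_0)\times\Omega)$, and then that $v_a$ is continuous there. Hence $(u_a(t_1),v_a(t_1))$ satisfies the assumptions of Theorem~\ref{thm:uniq} for arbitrarily small times $t_1$, and $(u_a,v_a)$ is classical for $t>0$.

\emph{The solution (b).} Let $(u_b,v_b)$ be a limit with $\lambda=1$. It satisfies \eqref{hot} and \eqref{slow} for every $s\le s_1$. Letting $s\to0$ in \eqref{hot} shows that $v_b(t)$ is unbounded for each $t>0$, while \eqref{slow} is the first part of \eqref{collapse}. Finally, for every $L>0$,
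\[
\int_\Omega\min\{u_b,1\}\,dx\le e^L\int_\Omega e^{-v_b}u_b\,dx+\frac{\overline{v_b}}L .
\]
The second part of \eqref{collapse} follows by averaging in time and letting $T\to\infty$, then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fate}]
Here $m\le C\kappa$, and $\|e^{s\Delta}u_0\|_\infty\le C\kappa/s$ for all $s\le2$. We first show that the approximate solutions with $\lambda=0$ satisfy $v<1$ for all times.

Consider a time interval starting at $0$ on which $v\le1$. For an integer $n$ in it, let $U_n(\tau)=\int_0^\tau e^{s\Delta}u(n)\,ds$. Formula \eqref{duh}, started at time $n$ and used with $a=1/e$, $a=1$ and $a=\eps$, gives for $0\le\tau\le1$
\begin{gather*}
U_n(\tau/e)\le P(n+\tau)-P(n)\le U_n(\tau),\\
(e^{-1}-\eps)\int_n^{n+\tau}e^{\eps(n+\tau-s)\Delta}u(s)\,ds\le U_n(\tau)-U_n(\eps\tau).
\end{gather*}
For $n=0$ the last right-hand side is at most $C\kappa M$. For $n\ge1$, set $\Pi=P(n)-P(n-1)$. Then $u(n)=u(n-1)+\Delta\Pi$ and $\|\Pi\|_1\le m$, so that
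\[
U_n(1)=U_{n-1}(1)+e^\Delta\Pi-\Pi\le U_{n-1}(1)-U_{n-1}(1/e)+e^\Delta\Pi\le Cm .
\]
Summing over $n$ in Duhamel's formula for $v$, we obtain $v\le C(1+1/\beta)\kappa M$. This is less than $1$ for small $\eps$, and the claim follows by continuity.

Hence $v_a\le1$. Dropping the subscript, we have for $t>0$
\begin{align*}
\frac d{dt}\|u-m\|_{-1}^2&=-2\int_\Omega e^{-v}(u-m)^2-2m\int_\Omega(u-m)(e^{-v}-e^{-\overline v})\\
&\le-\frac1e\|u-m\|_2^2+em^2\|v-\overline v\|_2^2,\\
\frac d{dt}\|v-\overline v\|_2^2&\le-\beta\|v-\overline v\|_2^2+\frac1\beta\|u-m\|_2^2 .
\end{align*}
If $\eps$ is so small that $2e^2m^2<\beta^2$, then $\|u-m\|_{-1}^2+\frac\beta{2e}\|v-\overline v\|_2^2$ decays exponentially. So does $\overline v-m/\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Smooth nonnegative pairs $(f,g)$ are dense. For such a pair, the data
\[
u_0=f+\kappa\delta^{-2}\mathbf 1_{\Sigma_r},\qquad v_0=g\min\{1,\delta/r\}
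\]
satisfy \eqref{singdata}. They converge to $(f,g)$ as $r\to0$, by Hardy's inequality and the bound $|\Sigma_r|\le Cr^3$.
\end{proof}

\section{Uniqueness and regularity}\label{sec:uniq}

In this section, constants may depend on $\Omega$, $\eps$ and $\beta$.

\subsection{Regularity}

We work under the assumptions of Theorem~\ref{thm:uniq} and set
\[
\omega=\omega(T)=\sup_{0<t\le T}\Big(\|U(bt)\|_\infty+t\|e^{t\Delta}u_0\|_\infty+\sqrt t\,\|\nabla h(t)\|_\infty+t\|\pa_th(t)\|_\infty\Big).
\]
Then $\omega(T)\to0$ as $T\to0$. For the first term this is \eqref{kato}. For the second, \eqref{gauss} gives $te^{t\Delta}u_0\le CU(Ct)$. For the last two, we use the standard smoothing estimate
\[
\sqrt t\,\|\nabla e^{t\Delta}f\|_\infty+t\|\Delta e^{t\Delta}f\|_\infty\le C\min\{\|f\|_\infty,\|\nabla f\|_d\},\qquad t\le1,
\]
and the fact that its left-hand side tends to zero with $t$ when $f$ is smooth.

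\begin{lemma}\label{lem:reg}
If $T$ is small, every weak solution is classical in $(0,T]\times\overline\Omega$ and satisfies there
\begin{equation}\label{reg}
0\le v-h\le C\omega,\qquad t\,e^{-v}u+t\,e^{-v}|\nabla v|^2\le C\omega .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is \eqref{wU}. Fix $t_0\le T$ and $x_0\in\overline\Omega$. Consider the cylinders $D_\theta$ with $a_0=e^{-h(t_0,x_0)}\le1$, so that $\rho\le\sqrt{t_0}$. In $D_1$ we have $|v-h(t_0,x_0)|\le C\omega$, hence $|e^{-v}/a_0-1|\le\eta_0$ if $T$ is small. In particular $u\in L^2(D_1)$.

By \eqref{PU}, the function $Q=P-U(t_0)$ satisfies $|Q|\le\omega$ for $t\le t_0$. It solves \eqref{Q}, so Lemma~\ref{lem:loc} gives
\begin{equation}\label{regQ}
t_0\langle e^{-v}u\rangle_{D_{1/2}}+\rho\sup_{D_{1/2}}|\nabla Q|+[Q]_{D_{1/2}}\le C\omega .
\end{equation}
This holds around every point, with a radius which varies from point to point but never exceeds $\sqrt{t_0}$. A Besicovitch covering in space, for a bounded number of values of $t_0$, then gives $t_0\langle e^{-v}u\rangle_D\le C\omega$ for every cylinder of the form $D=(t_0/2,t_0)\times(B_{\sqrt{\eps t_0}}(x)\cap\Omega)$.

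Next, the function $Y=\eps w+Q$ is bounded by $C\omega$ and solves
\[
\pa_tY-\eps\Delta Y=e^{-v}u-\eps\beta w+\eps e^{t_0\Delta}u_0 .
\]
By Lemma~\ref{lem:loc} with $a=a_0=\eps$, we get $\sqrt{t_0}\,|\nabla Y|+[Y]_{D_{1/2}}\le C\omega$ in $D_{1/2}$. Since $v=h+(Y-Q)/\eps$, it follows from \eqref{regQ} that
\[
\rho\sup_{D_{1/2}}|\nabla v|+[v]_{D_{1/2}}\le C\omega .
\]
This is the gradient bound in \eqref{reg}.

In the variables $(t/t_0,x/\rho)$, Equation \eqref{Q} now has a coefficient $e^{-v}/a_0$ with bounded H\"older norm, and a source with H\"older norm at most $C\omega$. Schauder's estimate gives $t_0e^{-v}u=t_0\pa_tQ\le C\omega$ in $D_{1/4}$. Higher regularity follows by the usual bootstrap.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Existence is proved in \cite{BLT}. Let $(u_i,v_i)$, $i=1,2$, be weak solutions, and set $Z=P_1-P_2$ and $z=v_1-v_2$. For small $T$, Lemma~\ref{lem:reg} gives $|z|\le1$ on $(0,T]$, and
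\[
\pa_tZ=e^{-v_1}\Delta Z+e^{-v_2}u_2\,(e^{-z}-1).
\]
We multiply by $Z$, integrate by parts and use \eqref{reg}:
\begin{equation}\label{Z}
\frac d{dt}\|Z\|_2^2\le\frac12\int_\Omega e^{-v_1}|\nabla v_1|^2Z^2+C\int_\Omega e^{-v_2}u_2|z||Z|\le\frac{C\omega}t\big(\|Z\|_2^2+\|z\|_2^2\big).
\end{equation}
On the other hand, $\pa_tz-\eps\Delta z+\beta z=\Delta Z$ and $z(0)=0$. Expanding in eigenfunctions of $\Delta$ and using Young's convolution inequality, we find
\[
\int_0^t\|z\|_2^2\,ds\le\eps^{-2}\int_0^t\|Z\|_2^2\,ds .
\]

The singular factor in \eqref{Z} is compensated by the decay of $Z$ at $t=0$. Indeed, $\|Z(t)\|_2^2\le\|Z(t)\|_\infty\|Z(t)\|_1\le2m\omega t$, so that
\[
A:=\sup_{0<t\le T}\frac{\|Z(t)\|_2^2}t<\infty .
\]
Then $\int_0^t\|z\|_2^2\,ds\le CAt^2$, and a dyadic decomposition gives $\int_0^t\|z\|_2^2\,ds/s\le CAt$. Integrating \eqref{Z}, we obtain $A\le C\omega A$. For small $T$ this forces $A=0$, and the two solutions agree on $[0,T]$.

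From time $T$ starts a global classical solution. Its value at any later time satisfies the assumptions of the theorem, so the local result just proved shows that every weak solution coincides with it on $[T,\infty)$.

It remains to check \eqref{kato} in the stated cases. For $q>d/2$ we have $\|U(t)\|_\infty\le Ct^{1-d/(2q)}\|u_0\|_q$, which covers $d=1$ with $q=1$. For $d=2$ and $t\le1$, the kernel $\int_0^tG_s(x,y)\,ds$ is at most $C(1+\log_+(1/|x-y|))$. Young's inequality then gives, for $L\ge e$,
\[
U(t,x)\le Lt+C\int_{\{u_0>L\}}\Big(u_0\log u_0+\frac1{|x-y|}\Big)dy .
\]
The last integral tends to zero as $L\to\infty$, uniformly in $x$. Finally, $H^1\subset W^{1,d}$ when $d\le2$.
\end{proof}

\subsection{The parabolic-elliptic problem}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Let $\mathcal A=\beta-\eps\Delta$ and $v_0=\mathcal A^{-1}u_0$. For a weak solution, $v=\mathcal A^{-1}u$ and \eqref{P} give
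\[
v=v_0+E-P/\eps,\qquad E:=(\beta/\eps)\,\mathcal A^{-1}P .
\]
Testing $\mathcal Av=u$ with $e^{-v}\varphi$, where $\varphi\ge0$ is smooth, shows that $e^{-v}u\le\mathcal A(1-e^{-v})$; this observation is taken from \cite{JL}. Therefore $0\le\pa_tE\le\beta/\eps$. Moreover, for almost every $x$, the function $W=e^{v_0-P/\eps}=e^{v-E}$ satisfies
\[
\eps\,\pa_tW=-ue^{-E}.
\]

We now adapt the classical $L^1$-contraction argument. Consider two solutions on $[0,T]$, let constants depend on $T$, and put $Z=P_1-P_2$. Although $W_i$ need not be integrable, $W_1-W_2$ belongs to $W^{1,1}(0,T;L^1)$ and vanishes at $t=0$. Its sign is opposite to that of $Z$, and
\[
\eps e^{E_1}\pa_t(W_1-W_2)=-\Delta Z+u_2\big(e^{E_1-E_2}-1\big).
\]
By Kato's inequality, $\int\operatorname{sign}(Z)\Delta Z\le0$. Hence $y=\int e^{E_1}|W_1-W_2|$ satisfies
\[
\eps y'\le\beta y+C\int_\Omega u_2\,\mathcal A^{-1}|Z|=\beta y+C\int_\Omega v_2|Z| .
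\]
Finally, $Z=\eps(v_2-v_1+E_1-E_2)\le C(1+v_2)$, so that
\[
|W_1-W_2|\ge c\,e^{v_2}\big|e^{-Z/\eps}-1\big|\ge\frac{c\,e^{v_2}}{1+v_2}\,|Z|\ge c\,v_2|Z| .
\]
Thus $y'\le Cy$, and $y=0$. It follows that $P_1=P_2$, and the solutions coincide.
\end{proof}

\section{Conclusion and outlook}\label{sec:concl}

Local sensing prevents smooth solutions from blowing up in finite time, but in three or more dimensions it does not make the problem well posed in the energy class. A perturbation of the signal which is arbitrarily small in $H^1$ can decide between homogenization and total collapse, and this sensitivity persists in the limit as non-uniqueness. The effect needs both $d\ge3$ and a delay in the response of the signal.

Our construction also needs $\eps$ to be small, so that the cells can outrun their own signal. We do not know whether uniqueness holds in the class \eqref{data} when $d\ge3$ and $\eps$ is large, although Theorem~\ref{thm:ell} points in that direction. Two further questions remain open: whether a point singularity suffices for non-uniqueness when $d\ge4$, and what happens at the endpoint $u_0\in L^{d/2}$. It would also be of interest to find out which solution, if any, is selected by the underlying stochastic particle models.

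\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e, and M. Colombo. Non-uniqueness of Leray solutions of the forced Navier--Stokes equations. \emph{Ann. of Math.}, 196:415--455, 2022.

\bibitem{BLT} M. Burger, Ph. Lauren\c cot, and A. Trescases. Delayed blow-up for chemotaxis models with local sensing. \emph{J. London Math. Soc.}, 103:1596--1617, 2021. arXiv:2005.02734.

\bibitem{CK} M. Choulli and L. Kayser. Gaussian lower bound for the Neumann Green function of a general parabolic operator. \emph{Positivity}, 19:625--646, 2015.

\bibitem{Davies} E. B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem{DLTW} L. Desvillettes, Ph. Lauren\c cot, A. Trescases, and M. Winkler. Weak solutions to triangular cross diffusion systems modeling chemotaxis with local sensing. \emph{Nonlinear Anal.}, 226:113153, 2023.

\bibitem{Fu} X. Fu, L.-H. Tang, C. Liu, J.-D. Huang, T. Hwa, and P. Lenz. Stripe formation in bacterial systems with density-suppressed motility. \emph{Phys. Rev. Lett.}, 108:198102, 2012.

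\bibitem{FJ} K. Fujie and J. Jiang. Comparison methods for a Keller--Segel-type model of pattern formations with density-suppressed motilities. \emph{Calc. Var. Partial Differential Equations}, 60:92, 2021.

\bibitem{FS} K. Fujie and T. Senba. Global existence and infinite time blow-up of classical solutions to chemotaxis systems of local sensing in higher dimensions. \emph{Nonlinear Anal.}, 222:112987, 2022. arXiv:2102.12080.

\bibitem{HW} A. Haraux and F. B. Weissler. Non-uniqueness for a semilinear initial value problem. \emph{Indiana Univ. Math. J.}, 31:167--189, 1982.

\bibitem{JS} H. Jia and V. \v Sver\'ak. Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space? \emph{J. Funct. Anal.}, 268:3734--3766, 2015.

\bibitem{JL} J. Jiang and Ph. Lauren\c cot. Global existence and uniform boundedness in a chemotaxis model with signal-dependent motility. \emph{J. Differential Equations}, 299:513--541, 2021. arXiv:2101.10666.

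\bibitem{JLZ} J. Jiang, Ph. Lauren\c cot, and Y. Zhang. Global existence, uniform boundedness, and stabilization in a chemotaxis system with density-suppressed motility and nutrient consumption. \emph{Comm. Partial Differential Equations}, 47:1024--1069, 2022.

\bibitem{JW} H.-Y. Jin and Z.-A. Wang. Critical mass on the Keller--Segel system with signal-dependent motility. \emph{Proc. Amer. Math. Soc.}, 148:4855--4873, 2020.

\bibitem{KS} E. F. Keller and L. A. Segel. Model for chemotaxis. \emph{J. Theoret. Biol.}, 30:225--234, 1971.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, and N. N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.

\bibitem{LJ} H. Li and J. Jiang. Global existence of weak solutions to a signal-dependent Keller--Segel model for local sensing chemotaxis. arXiv:2007.09446, 2020.

\bibitem{Lieb} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

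\bibitem{NS} W.-M. Ni and P. Sacks. Singular behavior in nonlinear parabolic equations. \emph{Trans. Amer. Math. Soc.}, 287:657--671, 1985.

\bibitem{Pierre} M. Pierre. Global existence in reaction-diffusion systems with control of mass: a survey. \emph{Milan J. Math.}, 78:417--455, 2010.

\bibitem{Soga} Y. Soga. A sufficient condition for absence of mass quantization in a chemotaxis system with local sensing. arXiv:2505.10912, 2025.

\bibitem{TW} Y. Tao and M. Winkler. Effects of signal-dependent motilities in a Keller--Segel-type reaction-diffusion system. \emph{Math. Models Methods Appl. Sci.}, 27:1645--1683, 2017.

\bibitem{XJ} Y. Xiao and J. Jiang. Global existence and uniform boundedness in a fully parabolic Keller--Segel system with non-monotonic signal-dependent motility. \emph{J. Differential Equations}, 354:403--429, 2023. arXiv:2206.12196.

\end{thebibliography}

\end{document}
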